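\documentclass[12pt, a4paper, oneside]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[english]{babel}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inndiag}{\operatorname{Inndiag}}
\newcommand{\Outdiag}{\operatorname{Outdiag}}

\begin{document}

\title[On dominating vertices of the prime graph]{On dominating vertices of the prime graph of a finite group with an almost simple quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a nonsolvable finite group whose element orders are those of a finite simple group. Grechkoseeva and Vasil'ev proved that, modulo its solvable radical, $G$ is a cyclic extension of a simple group $S$, and that no outer diagonal automorphisms occur in this extension unless $S=L_2(q)$. We give a simpler proof, in which both assertions come from one argument. It needs no information on the solvable radical, in particular not its nilpotency, and no adjacency criterion for the prime graph of~$S$.
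\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$, let $\omega(G)$ be its spectrum, that is, the set of orders of its elements, and let $\pi(G)$ be the set of primes in $\omega(G)$. The prime graph $GK(G)$ has vertex set $\pi(G)$, with an edge between distinct $r$ and $s$ whenever $rs\in\omega(G)$. We call a vertex \emph{dominating} if it is joined to every other vertex.

Let $G$ be nonsolvable and have the spectrum of a finite simple group $L$. Such a group has only one nonabelian composition factor $S$ \cite{Gor13}. Thus, writing $K$ for the solvable radical of $G$, we have a normal series
\begin{equation}\label{e:series}
1\leqslant K<H\leqslant G,\qquad S=H/K\leqslant G/K\leqslant \Aut S,
\end{equation}
and $G/H$ is a subgroup of $\Out S$. When $S$ is of Lie type, $\Inndiag S$ stands for its group of inner-diagonal automorphisms, and $\Outdiag S=\Inndiag S/S$. The purpose of this note is to simplify the proof of the following theorem of M.~Grechkoseeva and A.~Vasil'ev \cite[Theorem~1]{GV22}.

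\begin{theorem}\label{t:cyclic}
Suppose that a nonsolvable finite group $G$ has the same spectrum as a finite nonabelian simple group $L$, and let $H$ and $S$ be as in \eqref{e:series}. Then the group $G/H$ is cyclic. If, in addition, $S$ is of Lie type and $S\neq L_2(q)$, then $G/H$ meets $\Outdiag S$ trivially.
\end{theorem}

The recognition problem for finite simple groups by spectrum has recently been solved \cite{GSV26}. For the simple groups that share their spectrum with infinitely many groups, the cyclicity of $G/H$ is quoted there from \cite{GV22}, and we know of no other proof of Theorem~\ref{t:cyclic}.

In the principal case, when $L$ is of Lie type, the argument of \cite{GV22} starts from the theorem that $K$ is nilpotent \cite{YGV20}. Under this hypothesis, it shows that a counterexample would have a dominating vertex, which $GK(L)$ does not have. Four situations are examined in turn: diagonal automorphisms, a four-group of outer automorphisms, triality, and $S=L_2(q)$. The required edges are found using the adjacency criterion of \cite{VV05} for $S$, the structure theorem of \cite{Vas05}, the Sylow structure of $S$, and the centralizer of triality. We use none of these four tools, nor the nilpotency theorem, and obtain \cite[Theorem~2]{GV22} with no restriction on~$K$.

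\begin{theorem}\label{t:main}
Let $K$ be any normal subgroup of a finite group $G$ such that $S\leqslant G/K\leqslant\Aut S$ for a simple group $S$ of Lie type, and put $A=(G/K)/S$.
\begin{enumerate}
\item If $S\neq L_2(q)$, then every prime in $\pi(A\cap\Outdiag S)$ is a dominating vertex of $GK(G)$.
\item If $A$ is not cyclic, then some prime in $\pi(A)$ is a dominating vertex of $GK(G)$.
\end{enumerate}
\end{theorem}

The idea is to fix a suitable prime $r$ and ask where a prime $s$ not adjacent to it can lie. A single section of $G/K$, usually $\mathbb Z_r\times L_2(q)$, excludes at once the divisors of $|K|$, the characteristic, and the divisors of $6|\Outdiag S|$. It then follows that $S$ has a nontrivial cyclic Sylow $s$-subgroup. Its centralizer gives a normal $r'$-subgroup of $A$ that includes $A\cap\Outdiag S$ and has cyclic quotient, and this settles (i) and (ii) together.

Several ingredients are due to others. The reduction to dominating vertices comes from \cite{GV22}. So do the use of maximal tori and of fixed points of field automorphisms, and the Frattini argument for a cyclic Sylow subgroup, which is applied there with $r=2$ (see also \cite[Lemma~3.1]{GKY26}). Passing to the normalizer of a Sylow subgroup of $K$ is a standard device; compare \cite[Lemma~2.3]{Gr15}. Lemma~\ref{l:sylow}(i) is a form of the known fact that a noncyclic Sylow subgroup contains a nonidentity nonregular element; see P.~H.~Tiep and A.~Zalesski \cite[Lemmas~3.2 and~3.3]{TZ25}. We include its short proof.

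Theorem~\ref{t:main} is proved from textbook facts only. To deduce Theorem~\ref{t:cyclic}, we quote, as is done in \cite{GV22}, the earlier results on groups with the spectrum of an alternating group and the absence of dominating vertices in $GK(L)$ for $L$ of Lie type. Recognition of the sporadic groups is no longer needed.

\section{Proofs of Theorems \ref{t:cyclic} and \ref{t:main}}

A section of a group is a quotient of one of its subgroups. The spectrum of a section of $G$ is contained in $\omega(G)$.

\begin{lemma}\label{l:kernel}
Let $K$ be a normal subgroup of a finite group $G$ and let $r$ be a prime. Suppose that $G/K$ has a section $\mathbb Z_r^2$ if $r$ is odd, and a section $\mathbb Z_2^3$ if $r=2$. Then $rs\in\omega(G)$ for every $s\in\pi(K)\setminus\{r\}$.
\end{lemma}

\begin{proof}
Take a Sylow $s$-subgroup $Q$ of $K$ and a Sylow $r$-subgroup $R$ of $N_G(Q)$. Since $G=KN_G(Q)$, the group $R$ maps onto a Sylow $r$-subgroup of $G/K$, and so it has the given section. If $rs\notin\omega(G)$, then $QR$ is a Frobenius group with complement $R$. Hence $R$ is cyclic or generalized quaternion \cite[Satz~V.8.7]{Hup}, and has no such section.
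\end{proof}

Now let $G$, $K$, $S$ and $A$ be as in Theorem~\ref{t:main}, and put $\overline G=G/K$ and $D=\Outdiag S$. We treat $Alt_6$ as $L_2(9)$. In the symbols $L_n^\varepsilon(q)$, $E_6^\varepsilon(q)$ and the like, $\varepsilon=+$ refers to the untwisted group and $\varepsilon=-$ to the twisted one. Theorem~\ref{t:main} is vacuous if $D=1$ and $\Out S$ is cyclic. So, until its proof is finished, $S$ is a classical group, $E_6^\varepsilon(q)$ or $E_7(q)$, defined over the field of order $q=p^l$, where $p$ is a prime.

We recall the structure of $\Aut S$ from \cite[Theorem~2.5.12]{GLS}. We have $\Aut S=\Inndiag S\rtimes\Phi\Gamma$, where $\Phi$ is the cyclic group of field automorphisms and $|\Phi\Gamma:\Phi|$ divides $6$. The group $\Phi\Gamma$ is cyclic or embeds in $\mathbb Z_l\times Sym_3$, and it is cyclic if $S$ is twisted. Every prime $r\in\pi(D)$ divides $q^2-1$, and if $r>3$, then $S=L_n^\varepsilon(q)$ and $r$ divides $n$. Put
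$$\rho=\{2,3\}\cup\pi(D),$$
and note that $\rho\cup\{p\}\subseteq\pi(L_2(q))$, even when $q\leqslant 3$.

\begin{lemma}\label{l:sylow}
Let $s\in\pi(S)$, $s\notin\rho\cup\{p\}$, and let $P$ be a Sylow $s$-subgroup of $S$.
\begin{enumerate}
\item If $P$ is not cyclic, then $rs\in\omega(S)$ for all $r\in\rho$.
\item If $P$ is cyclic, then $C_{\Inndiag S}(P)$ maps onto $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $S=X/Z(X)$, where $X$ is the group of fixed points of a Frobenius map $\sigma$ on a simply connected simple algebraic group $\mathbf X$ defined over $\mathbb F_q$. As $|Z(X)|=|D|$ is prime to $s$, we may regard $P$ as a subgroup of $X$. Recall that the centralizer in $\mathbf X$ of a semisimple element is connected and reductive \cite[Theorems~14.2 and~14.16]{MT}.

(i) Since $s$ is odd, $P$ includes a subgroup $E=\langle x,y\rangle\simeq\mathbb Z_s^2$. The element $y$ lies in a maximal torus of the connected group $C_{\mathbf X}(x)$, and this torus also contains the central element $x$. So $E$ lies in a maximal torus of $\mathbf X$. Let $\alpha$ be any root with respect to that torus. The group $\alpha(E)$ is a finite multiplicative group in a field, so it is cyclic, and $\alpha(g)=1$ for some $g\in E$ of order $s$. Thus $C_{\mathbf X}(g)$ includes a root subgroup and is not a torus.

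It follows that $O^{p'}(C_X(g))$ is a nontrivial central product of Chevalley or Steinberg groups over extensions of $\mathbb F_q$ (see \cite[Theorem~4.2.2]{GLS}). Each such group includes $SL_2(q)$ or $L_2(q)$. Hence the image of $g$ in $S$ has centralizer of order divisible by $|L_2(q)|$, and so by $r$.

(ii) A generator of $P$ is semisimple, so $P$ lies in a $\sigma$-stable maximal torus $\mathbf T$ \cite[Proposition~26.6]{MT}. The inner-diagonal automorphisms of $S$ are induced by the elements $h\in\mathbf X$ with $h^{-1}\sigma(h)\in Z(\mathbf X)$. Since $Z(\mathbf X)\leqslant\mathbf T$, for each such $h$ the Lang--Steinberg theorem \cite[Theorem~21.7]{MT} gives $t\in\mathbf T$ with $t^{-1}\sigma(t)=h^{-1}\sigma(h)$. Then $ht^{-1}\in X$, so $t$ and $h$ give the same element of $D$, and $t$ centralizes $P$.
\end{proof}

\begin{lemma}\label{l:key}
Let $r\in\rho$. Suppose that $\overline G$ has a section $\mathbb Z_r\times J$, where $\rho\cup\{p\}\subseteq\pi(J)$ and, if $r=2$, the group $J$ includes a four-group. If $r$ is not dominating in $GK(G)$, then $A$ has a normal subgroup $B$ such that
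\begin{equation}\label{e:B}
r\notin\pi(B),\qquad A\cap D\leqslant B,\qquad A/B\text{ is cyclic}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $s\in\pi(G)\setminus\{r\}$ with $rs\notin\omega(G)$. The section $\mathbb Z_r\times J$ shows that $s\notin\rho\cup\{p\}$ and, by Lemma~\ref{l:kernel}, that $s\notin\pi(K)$. So $\overline G$ has an element $x$ of order $s$.

Assume that $s\notin\pi(S)$. Then $\Phi$ includes a Sylow $s$-subgroup of $\Aut S$. Hence $x$ is conjugate to an element of $\Phi$ and centralizes a subgroup $S_0\leqslant S$ of the same Lie type as $S$ over the field of order $q^{1/s}$. The order of $S_0$ is divisible by $6$. If $r>3$, then $S=L_n^\varepsilon(q)$ with $n\geqslant r$, and the permutation matrix of an $r$-cycle gives an element of order $r$ in $S_0$. In either case $rs\in\omega(\overline G)$, a contradiction.

Thus a Sylow $s$-subgroup $P$ of $S$ is nontrivial, and it is cyclic by Lemma~\ref{l:sylow}(i). Let $B$ be the image of $C_{\overline G}(P)$ in $A$. Then $r\notin\pi(B)$ by the choice of $s$, and $A\cap D\leqslant B$ by Lemma~\ref{l:sylow}(ii). Since $\overline G=SN_{\overline G}(P)$, the subgroup $B$ is normal in $A$, and $A/B$ is a section of $\Aut P$. The latter group is cyclic because $s$ is odd.
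\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We choose a prime $r\in\rho$ as follows.
\begin{itemize}
\item[(a)] If $S\neq L_2(q)$ and $A\cap D\neq1$, let $r$ be any prime in $\pi(A\cap D)$.
\item[(b)] Otherwise only (ii) needs a proof, so assume that $A$ is not cyclic. Let $r=2$ if the Sylow $2$-subgroups of $A$ are not cyclic, and $r=3$ if they are.
\end{itemize}
In case (b), $A$ embeds in $\Phi\Gamma$ or in $\Out L_2(q)\simeq\mathbb Z_l\times\mathbb Z_{(2,q-1)}$, and hence in $\mathbb Z_l\times Sym_3$.

No normal subgroup $B$ of $A$ satisfies \eqref{e:B}. This is obvious in case (a), and in case (b) with $r=2$. In case (b) with $r=3$, such a subgroup would include the $3$-group $A'$. Then $A$ would be abelian with all Sylow subgroups cyclic, contrary to the assumption. In particular, $r\in\pi(A)$, since otherwise $B=A$ would satisfy \eqref{e:B}. It remains to exhibit the section $\mathbb Z_r\times J$ required in Lemma~\ref{l:key}.

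If $S\neq L_2(q), L_3^\varepsilon(q)$, then $S$ has a section $L_2(q)\times L_2(q)$. It is given by two diagonal blocks $SL_2(q)$ in the linear, unitary and symplectic groups, and by $\Omega_4^+(q)$ in the orthogonal groups, while $E_6^\varepsilon(q)$ and $E_7(q)$ have a section $O_8^+(q)$. So we take $J=L_2(q)$. If $r=2$, then $q$ is odd in case (a) and $l$ is even in case (b), so $q>2$ and $J$ includes a four-group.

If $S=L_3^\varepsilon(q)$ and (a) holds, then $r=3$ divides $q-\varepsilon1$, and
$$\overline G\geqslant PGL_3^\varepsilon(q)\geqslant GL_2^\varepsilon(q)\geqslant\mathbb Z_3\times SL_2(q).$$
Again we take $J=L_2(q)$.

We are left with case (b) for $S=L_n(q)$, $n\in\{2,3\}$, as (b) cannot hold for a twisted group. Here $A$ embeds in $\mathbb Z_l\times\mathbb Z_2$, so $r=2$, $l$ is even, and $A$ includes a four-group. Also $p$ is odd if $n=2$. A Sylow $2$-subgroup of $\Out S$ is the direct product of that of $\Phi$ and a group of order $2$, so it has only one four-subgroup. After conjugation in $\Aut S$, we may therefore assume that $\overline G$ contains the involution $\varphi$ of $\Phi$. Then $\overline G\geqslant\langle\varphi\rangle\times L_n(p)$. Since $\rho=\{2,3\}$ and $L_n(p)$ includes a four-group, we can take $J=L_n(p)$.
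\end{proof}

To pass to Theorem~\ref{t:cyclic}, we need two published facts about the simple group $L$.
\begin{itemize}
\item[(F1)] If $L=Alt_n$, where $n\geqslant5$ and $n\neq6$, and $\omega(G)=\omega(L)$, then either $G\simeq L$, or $n=10$ and the nonabelian composition factor of $G$ is $Alt_5$ \cite{Gor13,Sta10}.
\item[(F2)] If $L$ is sporadic or of Lie type, then $GK(L)$ has no dominating vertex. For the sporadic groups and the Tits group the graph is disconnected (see \cite{Atlas}); for the other groups, see \cite[Lemma~2.2]{Gr15}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{t:cyclic}]
If $L=Alt_n$ with $n\neq6$, then by (F1) either $G=H$, or $S\simeq L_2(5)$ and $|G/H|\leqslant2$, so the theorem holds. For all other $L$, the graph $GK(G)=GK(L)$ has no dominating vertex by (F2). If $S$ is of Lie type, both assertions now follow from Theorem~\ref{t:main}. Otherwise $S$ is sporadic or alternating, $S\neq Alt_6$, and $|G/H|\leqslant|\Out S|\leqslant2$.
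\end{proof}

Observe that when $L$ is sporadic or of Lie type, the proof applies to every group $G$ with a series \eqref{e:series} and $GK(G)=GK(L)$. The spectra themselves need not coincide.

\end{document}
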